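\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\oo}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\lra}{\longrightarrow}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\scpr}[2]{\left\langle #1,#2\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Equivariant $\D$-modules on Veronese cones]{Equivariant $\D$-modules on Veronese cones via the normal bundle}
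\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13D45, 14M17, 14F10}
\keywords{$\D$-modules, Veronese cones, local cohomology, Bott's theorem}

\begin{abstract}
Let $Z\subset\Sym^d W$ be the cone of $d$-th powers of vectors in a complex vector space $W$. Raicu determined the characters of the simple $\GL(W)$-equivariant $\D$-modules with support $Z$, and proved that the local cohomology with support in $Z$ of the ambient polynomial ring consists of one of these modules. We give a short algebraic proof of his theorem. Away from the vertex the modules are filtered by symmetric powers of the normal bundle, and a single application of Bott's theorem to this filtration yields both the characters and the local cohomology.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $W$ be a complex vector space of dimension $n$, let $d>1$, and set $X=\Sym^d W$ and $N=\dim X$. The \defi{degree $d$ Veronese cone} is $Z=\{w^d:w\in W\}\subset X$. It is stable under $G=\GL(W)$ and has codimension $n_d=N-n$. Write $S$ for the coordinate ring of $X$ and $\D$ for its ring of differential operators. In \cite{Rai17}, Raicu solved two problems:
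\begin{enumerate}
\item to decompose into irreducible $G$-representations $S_\la W$ each simple equivariant $\D$-module with support $Z$;
\item to identify the $\D$-modules $H^\bullet_Z(S)$.
\end{enumerate}
The purpose of this note is to derive both answers from one short computation.

The answers involve the simple $\D$-module $E=H^N_{\{0\}}(S)$ supported at the origin, whose underlying representation is
\begin{equation}\label{eq:E}
E=\det(X)\oo\Sym(X),\qquad\text{where }\det(X)=\det(W)^{u_d},\quad u_d=\binom{n-1+d}{n}.
\end{equation}
We denote by $e_\la$ the multiplicity of $S_\la W$ in $E$. Here and below $\la=(\la_1\geq\cdots\geq\la_n)\in\Z^n$ is a dominant weight, and $|\la|$ is the sum of its entries. For quadrics the result takes the following form.

\begin{theorem}[Raicu]\label{thm:two}
For $d=2$, exactly two simple equivariant $\D$-modules $D_0,D_1$ have support $Z$. Both are multiplicity free, and $S_\la W$ occurs in $D_j$ if and only if
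\begin{itemize}
\item $\la_1-n,\dots,\la_{n-1}-n$ are even and non-negative,
\item $\la_n-n$ is even or negative, and $\la_n\equiv j\pmod 2$.
\end{itemize}
Moreover, $H^q_Z(S)$ is $D_0$ for $q=\binom n2$ and is zero for all other $q$.
\end{theorem}

In particular, for $n\geq2$ the module $D_j$ with $j\not\equiv n\pmod 2$ has no non-zero $\SL(W)$-invariants. This is Raicu's counterexample to \cite[Conjecture~5.17]{Lev09}.

For general $d$ we keep the notation of \cite{Rai17}. Define integers $\nu_\mu$, for dominant $\mu\in\Z^{n-1}$, by
\begin{equation}\label{eq:nu}
\Sym\Big(\bigoplus_{k=2}^d\Sym^k\C^{n-1}\Big)=\bigoplus_\mu(S_\mu\C^{n-1})^{\oplus\nu_\mu}.
\end{equation}
They are finite, they vanish unless $\mu$ is a partition, and for a partition $\mu$ the value is unchanged if $\C^{n-1}$ is replaced by $W$. For $1\leq i\leq n$ put
\[
\la^i=(\la_1+1-u_d,\dots,\la_{i-1}+1-u_d,\ \la_{i+1}-u_d,\dots,\la_n-u_d)\in\Z^{n-1},
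\]
and let
\[
m_\la=\sum_{i=1}^n(-1)^{n-i}\,\nu_{\la^i}.
\]

\begin{theorem}[{\cite[Theorem~1.2]{Rai17}}]\label{thm:main}
Exactly $d$ simple $G$-equivariant $\D$-modules have support $Z$. They can be labeled $D_0,\dots,D_{d-1}$, with $D_0$ corresponding to the trivial local system on $Z\setminus\{0\}$, so that the multiplicity of $S_\la W$ in $D_j$ is
\[
a^j_\la=\begin{cases}
m_\la+(-1)^n e_\la & \text{if } j=0\text{ and }|\la|\equiv0\pmod d,\\
m_\la & \text{if } j\neq0\text{ and }|\la|\equiv j\pmod d,\\
0&\text{if }|\la|\not\equiv j\pmod d.
\end{cases}
\]
Moreover, $H^{n_d}_Z(S)\cong D_0$, and $H^q_Z(S)=0$ for $q\neq n_d$.
\end{theorem}

The vanishing statement is due to Ogus \cite[Example~4.6]{Ogu73}. Raicu obtains the characters by pushing $\D$-modules forward from a resolution of $Z$. He computes Euler characteristics of relative de Rham complexes, and isolates $D_0$ with an explicit form of the Decomposition Theorem. For local cohomology he gives two further arguments. One uses Manivel's stability theorem for plethysm \cite{Man98} and a spectral sequence of $\Ext$ modules, and recovers the character of $D_0$. The other, suggested by Hartshorne, uses de Rham homology. Hartshorne and Polini later extended the second argument to cones over arbitrary smooth projective varieties \cite{HP21}; see also \cite[Section~2]{GRSW26}. Via the Riemann--Hilbert correspondence, the local cohomology statement also follows from the fact that $Z$ is a rational homology manifold (for this fact see, e.g., \cite[Remark~2.8]{JS26}). These topological arguments do not compute the characters, and for general $n$ and $d$ we know of no proof of the character formula besides that of \cite{Rai17}.

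Theorem~\ref{thm:two} follows from Theorem~\ref{thm:main} by telescoping. For $d=2$ we have $u_2=n+1$, and $\Sym(\Sym^2W)$ is the sum of the $S_\mu W$ over partitions $\mu$ with even parts, each taken once \cite[I.8, Example~6(a)]{Mac95}. Let $\epsilon_i=1$ if the numbers $\la_k-n$ for $k\leq i$ and $\la_k-n-1$ for $k>i$ are all even and non-negative, and let $\epsilon_i=0$ otherwise. Then $e_\la=\epsilon_0$. For $i<n$ we have $\nu_{\la^i}=\epsilon_{i-1}+\epsilon_i$, because $\nu_{\la^i}\neq0$ forces $\la_i\geq\la_{i+1}\geq n+1$. Hence $m_\la+(-1)^ne_\la=\nu_{\la^n}-\epsilon_{n-1}$. This gives the stated list, since $|\la|\equiv\la_n\pmod2$ whenever $\nu_{\la^n}\neq0$.

To prove Theorem~\ref{thm:main} we delete the vertex instead of resolving it. On $U=X\setminus\{0\}$ the cone is smooth, and the sum $\mc M$ of the simple equivariant modules supported on it is filtered by twisted symmetric powers of the normal bundle. These decompose according to \eqref{eq:nu}, so Bott's theorem bounds the cohomology of $\mc M$ and shows that its Euler characteristic is $\sum m_\la S_\la W$. The bound shows that $\det(X)$ occurs in this cohomology exactly once, in degree $n-1$. As $\det(X)$ occurs in every non-zero equivariant $\D$-module supported at the origin, it follows for $n\geq2$ that
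\[
H^0(U,\mc M)=D_0\oplus\cdots\oplus D_{d-1},\qquad H^{n-1}(U,\mc M)=E,
\]
and that the other cohomology groups vanish. Both parts of the theorem can be read off from this. The proof needs no de Rham complexes, Decomposition Theorem, plethysm stability or $\Ext$ modules.

Several ingredients are borrowed. The idea of detecting $E$ by the representation $\det(X)$ is from \cite[Section~4]{Rai17}, where it is applied to $\Ext$ modules. That paper also filters direct images and extracts the weights $\la^i$ from Bott's theorem. Studying local cohomology through symmetric powers of the normal bundle goes back to \cite{Har68}, and the exact sequence of our Section~\ref{sec:loccoh} is standard (compare \cite[Section~2]{GRSW26}). What we add is that on $U$ the filtration, together with $\det(X)$, determines all the cohomology of $\mc M$. No result of \cite{Rai17} is assumed.

Section~\ref{sec:prelim} states the classical results that we use. The characters are found in Section~\ref{sec:chars}, and the local cohomology in Section~\ref{sec:loccoh}.

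\section{Preliminaries}\label{sec:prelim}

We write $\scpr{S_\la W}{M}$ for the multiplicity of $S_\la W$ in a rational $G$-representation $M$, and $(u^n)$ for the weight with $n$ entries equal to $u$. Thus $\det(X)=S_{(u_d^n)}W$.

\subsection{Bott's theorem {\cite[Corollary~4.1.9]{Wey03}}}

Let $\PP$ be the space of lines in $W$. Let $\mc T\subset W\oo\mc O_{\PP}$ be the tautological line bundle and $\mc Q$ the quotient bundle, of rank $n-1$. Put $\rho=(n-1,\dots,1,0)$.

\begin{theorem}[Bott]\label{thm:bott}
Let $\mu\in\Z^{n-1}$ be dominant and let $r\in\Z$. If $(\mu,r)+\rho$ has two equal entries, then $S_\mu\mc Q\oo\mc T^r$ has no cohomology. Otherwise, move the last entry of $(\mu,r)+\rho$ to the left by $q$ places, so as to obtain a strictly decreasing sequence $\kappa+\rho$. Then $H^q(\PP,S_\mu\mc Q\oo\mc T^r)=S_\kappa W$, and the other cohomology groups vanish.
\end{theorem}

We also write $\mc Q$ for the pullback of $\mc Q$ to $W^\circ=W\setminus\{0\}$; its fiber at $w$ is $W/\C w$. On $W^\circ$ we define the equivariant bundles
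\[
\mc B_\mu=\det(W)^{u_d-1}\oo S_\mu\mc Q.
\]

\begin{lemma}\label{lem:bott}
The multiplicity $\scpr{S_\la W}{H^q(W^\circ,\mc B_\mu)}$ is $1$ if $0\leq q\leq n-1$ and $\mu=\la^{n-q}$, and is $0$ otherwise.
\end{lemma}

\begin{proof}
The map $W^\circ\to\PP$ is affine and pushes $\mc O_{W^\circ}$ forward to $\bigoplus_{r\in\Z}\mc T^r$. So we are counting the integers $r$ with $H^q(\PP,S_\mu\mc Q\oo\mc T^r)=S_\kappa W$, where $\kappa=\la-((u_d-1)^n)$. There are none if $q\geq n$. For $q=n-i$ with $1\leq i\leq n$, Theorem~\ref{thm:bott} says that $(\mu,r)+\rho$ must be the result of moving the $i$-th entry of $\kappa+\rho$ to the end. This means that $r=\kappa_i+n-i$ and
\[
\mu=(\kappa_1,\dots,\kappa_{i-1},\kappa_{i+1}-1,\dots,\kappa_n-1)=\la^i.\qedhere
\]
\end{proof}

\subsection{$\D$-modules and local cohomology {\cite{HTT08}}}\label{subsec:dmod}

All $\D$-modules are quasi-coherent. Equivariance is meant in the strong sense, so that the derivative of the $G$-action is the action by vector fields. We use the following standard facts. For (a) and (b) see \cite[Sections~11.5--11.6]{HTT08} or the summary in \cite[Section~2.2]{LRW19}, and for (c) see \cite[Theorem~1.6.1 and Proposition~1.7.1]{HTT08}.
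\begin{itemize}
\item[(a)] Direct images along equivariant maps preserve equivariance. Since $G$ is connected, subquotients of equivariant $\D$-modules are equivariant, and $\D$-linear maps between equivariant $\D$-modules commute with $G$.
\item[(b)] On an orbit $G/K$, taking the fiber at the base point is an equivalence between equivariant coherent $\D$-modules and finite dimensional representations of the component group $K/K^\circ$.
\item[(c)] Let $s:Y\hookrightarrow U$ be a closed immersion of smooth varieties, of codimension $c$. The direct image $s_+$ is an equivalence between $\D_Y$-modules and $\D_U$-modules supported on $Y$ (Kashiwara). It respects coherence, and equivariance when $s$ is equivariant. The local cohomology sheaf $\mc H^q_Y(\mc O_U)$ is $s_+\mc O_Y$ for $q=c$, and is zero otherwise.
\end{itemize}
By (c), a $\D$-module on $X$ supported at the origin is a direct sum of copies of $E$. By \eqref{eq:E}, $\det(X)$ occurs once in $E$. Using (a), we conclude that an equivariant $\D$-module $M$ supported at the origin satisfies
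\begin{equation}\label{eq:detect}
M\cong E^{\oplus a},\qquad\text{where }a=\scpr{\det(X)}{M}.
\end{equation}

The next lemma is also well known.

\begin{lemma}\label{lem:filt}
In the situation of {\upshape(c)}, let $\mc I$ be the ideal of $Y$, $\mc N$ its normal bundle, and $\mc L$ a $\D_Y$-module. The subsheaves $F_p\subset s_+\mc L$ of sections killed by $\mc I^{p+1}$ exhaust $s_+\mc L$, and there are canonical isomorphisms
\[
F_p/F_{p-1}\cong\mc L\oo\det(\mc N)\oo\Sym^p\mc N\qquad(p\geq0,\ F_{-1}=0).
\]
\end{lemma}

\begin{proof}
By the definition of $s_+$, it contains a canonical copy $F$ of $\mc L\oo\omega_Y\oo\omega_U^{-1}=\mc L\oo\det(\mc N)$, killed by $\mc I$. In local coordinates with $\mc I=(y_1,\dots,y_c)$ we have $s_+\mc L=\bigoplus_\beta\partial_y^\beta F$ \cite[Section~1.5]{HTT08}, and hence $F_p=\bigoplus_{|\beta|\leq p}\partial_y^\beta F$. Vector fields send $F_p$ into $F_{p+1}$, and those tangent to $Y$ preserve $F_p$. Their action therefore defines a map $\Sym^p\mc N\oo F\to F_p/F_{p-1}$, which is bijective by the local description.
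\end{proof}

\section{Equivariant $\D$-modules on Veronese cones}\label{sec:chars}

If $n=1$, then $Z=X$ is a line with a coordinate $y$ of weight $-d$. The simple modules with full support are $D_0=\C[y]=H^0_Z(S)$ and $D_j=y^{-j/d}\C[y^{\pm1}]$ for $0<j<d$. Since $m_\la=1$ and $E=\C[y^{\pm1}]/\C[y]$, Theorem~\ref{thm:main} holds in this case. From now on we assume $n\geq2$.

Let $U=X\setminus\{0\}$, and let $s:O\hookrightarrow U$ be the closed immersion of the orbit $O=Z\setminus\{0\}$. Let $\Gamma\subset G$ be the group of scalar $d$-th roots of unity. The map
\[
f:W^\circ\lra O,\qquad f(w)=w^d,
\]
is a finite \'etale Galois cover with group $\Gamma$. Thus
\[
f_*\mc O_{W^\circ}=\mc L_0\oplus\cdots\oplus\mc L_{d-1},
\]
where $\mc L_j$ is the equivariant line bundle with connection on which $\zeta\in\Gamma$ acts by $\zeta^j$, and $\mc L_0=\mc O_O$. The stabilizer of $w^d$ is the product of $\Gamma$ and the stabilizer of $w$, and the latter is connected. By (b) and (c), the modules $\mc M_j=s_+\mc L_j$ are simple and pairwise non-isomorphic, and every equivariant coherent $\D_U$-module supported on $O$ is a direct sum of copies of them. We set
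\[
\mc M=\mc M_0\oplus\cdots\oplus\mc M_{d-1},\qquad h^q_\la=\scpr{S_\la W}{H^q(U,\mc M)}.
\]
Since $\Gamma$ acts trivially on $U$, an element $\zeta\in\Gamma$ acts on $\mc M_j$ by $\zeta^j$. It acts on $S_\la W$ by $\zeta^{|\la|}$. Consequently $H^q(U,\mc M_j)$ is the sum of the isotypic components of $H^q(U,\mc M)$ with $|\la|\equiv j\pmod d$.

\begin{proposition}\label{prop:bound}
We have $h^q_\la\leq\nu_{\la^{n-q}}$ for $0\leq q\leq n-1$, and $h^q_\la=0$ for $q\geq n$. Moreover,
\[
\sum_q(-1)^qh^q_\la=m_\la.
\]
\end{proposition}

\begin{proof}
Let $\mc N$ be the normal bundle of $O$ in $U$. The differential of $f$ gives an equivariant exact sequence
\[
0\lra W\oo\mc O_{W^\circ}\lra X\oo\mc O_{W^\circ}\lra f^*\mc N\lra0,
\]
where the first map has image $w^{d-1}W$ at the point $w$. In particular $\det(f^*\mc N)=\det(W)^{u_d-1}\oo\mc O_{W^\circ}$. The flag
\[
w^{d-1}W\subset w^{d-2}\Sym^2W\subset\cdots\subset\Sym^dW
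\]
gives an equivariant filtration of $f^*\mc N$ with quotients $\Sym^2\mc Q,\dots,\Sym^d\mc Q$. So $\det(f^*\mc N)\oo\Sym^p(f^*\mc N)$ has a finite equivariant filtration with associated graded bundle
\[
\det(W)^{u_d-1}\oo\Sym^p\Big(\bigoplus_{k=2}^d\Sym^k\mc Q\Big).
\]
By \eqref{eq:nu}, the sum of these bundles over all $p\geq0$ is $\bigoplus_\mu\mc B_\mu^{\oplus\nu_\mu}$.

Now apply Lemma~\ref{lem:filt} to $\mc M=s_+f_*\mc O_{W^\circ}$. The filtration and the isomorphisms are canonical, hence equivariant. By the projection formula,
\[
F_p/F_{p-1}=f_*\big(\det(f^*\mc N)\oo\Sym^p(f^*\mc N)\big).
\]
Since $f_*$ is exact, we can refine $F_\bullet$ to an exhaustive filtration $0=\mc F_0\subset\mc F_1\subset\cdots$ of $\mc M$ by equivariant subsheaves, whose successive quotients are the sheaves $f_*\mc B_\mu$, each occurring $\nu_\mu$ times.

Fix $\la$ and consider the functors $T^q=\Hom_G(S_\la W,H^q(U,-))$ on equivariant quasi-coherent sheaves. They have long exact sequences because $G$ is reductive, and they commute with direct limits because $U$ is noetherian. As $f$ is finite, $H^q(U,f_*\mc B_\mu)=H^q(W^\circ,\mc B_\mu)$. Lemma~\ref{lem:bott} therefore gives
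\[
\sum_{k\geq1}\dim T^q(\mc F_k/\mc F_{k-1})=
\begin{cases}\nu_{\la^{n-q}}&\text{if }0\leq q\leq n-1,\\0&\text{if }q\geq n.\end{cases}
\]
In particular $T^\bullet$ vanishes on all but finitely many of the quotients, so $T^\bullet(\mc M)=T^\bullet(\mc F_k)$ for large $k$. Along a finite filtration $\dim T^q$ is subadditive and $\sum_q(-1)^q\dim T^q$ is additive, which proves the proposition.
\end{proof}

\begin{theorem}\label{thm:coh}
The modules $D_j=H^0(U,\mc M_j)$, for $0\leq j<d$, are simple and pairwise non-isomorphic, and they are all the simple equivariant $\D$-modules with support $Z$. For $q>0$ we have
\[
H^q(U,\mc M_j)=\begin{cases}E&\text{if }q=n-1\text{ and }j=0,\\0&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
Take $\la=(u_d^n)$, so that $S_\la W=\det(X)$ and $\la^i=(1^{i-1},0^{n-i})$. By Pieri's rule, every non-zero partition $\mu$ occurring in \eqref{eq:nu} has $\mu_1\geq2$. Hence $\nu_{\la^1}=1$, and $\nu_{\la^i}=0$ for $i>1$. Proposition~\ref{prop:bound} now gives
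\begin{equation}\label{eq:once}
\scpr{\det(X)}{H^q(U,\mc M)}=\begin{cases}1&\text{if }q=n-1,\\0&\text{otherwise.}\end{cases}
\end{equation}

Since $X$ is affine, the groups $H^q(U,\mc M)$ are the higher direct images of $\mc M$ under the open immersion $U\subset X$. They are thus equivariant $\D$-modules, supported at the origin when $q>0$. By \eqref{eq:detect} and \eqref{eq:once}, for $q>0$ they vanish except for $H^{n-1}(U,\mc M)=E$. This copy of $E$ comes from $\mc M_0$, because $\Gamma$ acts trivially on $E$ by \eqref{eq:E}.

The module $D_j$ restricts to $\mc M_j$ on $U$. So the $D_j$ have support $Z$ and are pairwise non-isomorphic. As $n\geq2$, \eqref{eq:once} shows that $\det(X)$ does not occur in $D_j$. By \eqref{eq:detect}, $D_j$ then has no non-zero subquotient supported at the origin. A non-zero submodule $M\subset D_j$ therefore restricts to a non-zero submodule of $\mc M_j$, which must be all of $\mc M_j$. Then $D_j/M$ is supported at the origin, hence zero. This proves that $D_j$ is simple.

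Conversely, let $D$ be a simple equivariant $\D$-module with support $Z$. Then $D|_U$ is a non-zero direct sum of modules $\mc M_j$, so there is a non-zero map $D|_U\to\mc M_j$ for some $j$. By adjunction we obtain a non-zero map $D\to D_j$ of simple modules, which is an isomorphism.
\end{proof}

Substituting Theorem~\ref{thm:coh} into the Euler characteristic of Proposition~\ref{prop:bound} gives
\[
\scpr{S_\la W}{D_0\oplus\cdots\oplus D_{d-1}}+(-1)^{n-1}e_\la=m_\la.
\]
Here $S_\la W$ can occur only in the summand $D_j$ with $j\equiv|\la|\pmod d$, and $e_\la=0$ unless $d$ divides $|\la|$. This proves the formula for $a^j_\la$ in Theorem~\ref{thm:main}.

\section{Local cohomology with support in Veronese cones}\label{sec:loccoh}

It remains to prove the last assertion of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:loccoh}
We have $H^{n_d}_Z(S)\cong D_0$, and $H^q_Z(S)=0$ for $q\neq n_d$.
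\end{theorem}

\begin{proof}
By (c), the only non-zero local cohomology sheaf of $\mc O_U$ along $O$ is $\mc H^{n_d}_O(\mc O_U)=\mc M_0$. Hence $H^q_O(U,\mc O_U)=H^{q-n_d}(U,\mc M_0)$, and the inclusion $\{0\}\subset Z$ gives a long exact sequence of $\D$-modules
\[
\cdots\lra H^q_{\{0\}}(S)\overset{\alpha_q}{\lra}H^q_Z(S)\lra H^{q-n_d}(U,\mc M_0)\lra H^{q+1}_{\{0\}}(S)\lra\cdots.
\]
All the maps $\alpha_q$ are zero. For $q\neq N$ the source vanishes. For $q=N$, choose a line $\ell\subset Z$ through the origin. Then $\alpha_N$ factors through $H^N_\ell(S)$, which is zero because $\ell$ is cut out by $N-1$ equations. We thus have short exact sequences
\[
0\lra H^q_Z(S)\lra H^{q-n_d}(U,\mc M_0)\lra H^{q+1}_{\{0\}}(S)\lra0.
\]
For $q=N-1=n_d+n-1$, Theorem~\ref{thm:coh} shows that the map on the right is a surjection $E\to E$. It is an isomorphism since $E$ is simple, so $H^{N-1}_Z(S)=0$. For $q\neq N-1$ the term on the right vanishes, and by Theorem~\ref{thm:coh} the middle term is $D_0$ if $q=n_d$ and zero otherwise.
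\end{proof}

\end{document}
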